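\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\code}[1]{\mathrm{code}_\pi({#1})}
\newcommand{\idx}[1]{\mathrm{index}_\pi({#1})}

\begin{document}

\title{A Short Proof for Information-Theoretically Optimal\\
Encodings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Kao, and Lu proved that if the graphs with a property $\pi$ can be
split recursively in a balanced way, then an $n$-node graph with
property $\pi$ can be encoded and decoded in $O(n\log n)$ time using at
most $\beta(n)+o(\beta(n))$ bits. Here $\beta$ is any continuous
super-additive function for which the number of such graphs is at most
$2^{\beta(n)+o(\beta(n))}$. We derive both the bit count and the running
time from one inequality for the function $n-n^d$, without using
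continuity. We also obtain the applications to planar graphs, plane
graphs, and plane triangulations from one construction: cut along a
cycle separator and close each side with a single new node. The same
construction serves all the connectivity requirements, and allows
directions, labels, self-loops, and multiple edges.
\end{abstract}

\section{Introduction}
This paper concerns the problem of storing an $n$-node $m$-edge graph
$G$ as a short binary string from which $G$ can be rebuilt quickly. Fix
a property $\pi$, and call the graphs that have it {\em $\pi$-graphs}.
Let $\alpha(n)$ be the number of distinct $n$-node $\pi$-graphs, so that
about $\log\alpha(n)$ bits are necessary; logarithms are to base two. By
a {\em super-additive} function we mean a function $\beta$ that is
positive for all large $n$ and satisfies
$\beta(a+b)\geq\beta(a)+\beta(b)$. Suppose that
$\alpha(n)\leq 2^{\beta(n)+o(\beta(n))}$. The main theorem of He, Kao,
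and Lu~\cite{HKL} states that a recursive scheme, under three conditions
on how it splits a graph, uses at most $\beta(n)+o(\beta(n))$ bits and
$O(n\log n)$ time. They also assume that $\beta$ is {\em continuous},
i.e., $\beta(n+o(n))=\beta(n)+o(\beta(n))$. We give a short proof of
this theorem in its full generality, and continuity plays no part in it.

The applications in~\cite{HKL}, which we also prove, are the properties
$\pi$ formed by making one choice in each of the following groups.
\begin{enumerate}[\qquad F1.]
\item Planar or plane.
\item Directed or undirected.
\item Triangulated, triconnected, biconnected, connected, or
unrestricted.
\item Node labels from $\{1,\ldots,\ell_1\}$, where $\ell_1\leq n$.
\item Edge labels from $\{1,\ldots,\ell_2\}$, where $\ell_2\leq m$.
\item At most $\ell_3$ self-loops per node.
\item Edge multiplicities at most $\ell_4$.
\end{enumerate}
Each of $\ell_1=\ell_1(n)$ and $\ell_2=\ell_2(m)$ is a constant or a
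nondecreasing unbounded function. The bounds $\ell_3$ and $\ell_4$ are
constants; for plane triangulations they may also be infinite.

Tur\'an~\cite{Turan} and Keeler and Westbrook~\cite{KW} encoded plane
graphs with $O(m)$ bits, but not with the optimal constants. After
\cite{HKL}, Poulalhon and Schaeffer~\cite{PS} found an optimal bijective
code for simple triangulations. Lu obtained optimal codes in linear
time, first for subgraph-closed classes of bounded genus and some other
classes~\cite{Lu14}, and then for many classes that exclude a
minor~\cite{Lu23}. Optimal codes that support queries are given
in~\cite{Lu23}, by Castelli Aleardi, Devillers, and
Schaeffer~\cite{CDS}, and by Blelloch and Farzan~\cite{BF}. The last
four papers prove more for the classes they treat, using more elaborate
decompositions. The proof closest to ours, and the simplest earlier
proof of the general theorem that we know, is the one in~\cite{HKL}. We
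simplify it in two ways.
\begin{itemize}
\item The analysis in~\cite{HKL} sorts the graphs of the recursion into
size classes and bounds each class in terms of the unknown total size of
the leaves. It then sums over the classes, solves for that total, and
applies continuity. We replace these steps by a direct induction on the
length of the code.
\item The applications in~\cite{HKL} use one construction for
triangulations, with marked triangles and depth-first numberings. They
use another for the remaining classes, with modified wheels whose sizes
are chosen by a lemma on missing degrees. These devices let the decoder
locate the cut. We let the encoder write down where the cut lies in the
decoder's own copy of each piece. One new node per side then suffices
for every class.
\end{itemize}

The recursive scheme and the use of Miller's cycle
separators~\cite{Miller} in it are due to~\cite{HKL}, where one face in
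the triangulation case is already closed with a single node. Subtracting
a lower-order term to strengthen an induction is a textbook device,
which Frederickson~\cite{Fred} applied to separator recurrences.
Lu~\cite{Lu14} also passes numberings from smaller pieces to larger
ones. Our ways of triangulating faces and weighting them are
standard~\cite{KMS}, as is discarding unbalanced short cycles before
applying a separator theorem (compare~\cite{rdiv}). Our contribution is
to show that these devices give the whole result.

Section~\ref{sec:method} proves the main theorem and can be read alone.
Section~\ref{sec:tri} extends cycle separators to triangulations with
self-loops. Sections~\ref{sec:planar} and~\ref{sec:labels} give the
applications, and Section~\ref{sec:end} closes with two remarks.

\section{The encoding methodology}\label{sec:method}
We write $|X|$ for the length of a string $X$ and $|G|$ for the number
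of nodes of a graph $G$.

\begin{fact}[see~\cite{Elias}]\label{fact:elias}
The integers $L\geq0$ have a prefix-free code in which $L$ takes
$O(\log(L+2))$ bits and can be written and read in $O(\log(L+2))$ time.
\end{fact}

Let $Y_1+Y_2+X$ be the concatenation of the three strings, preceded by a
{\em header} that gives their lengths in this code. Let $\idx{G}$ be a
string of at most $\log\alpha(|G|)+O(\log|G|)$ bits that determines the
$\pi$-graph $G$, such as $|G|$ followed by the rank of $G$ in a list of
the $\pi$-graphs of that size.

Let $G_0$ be the input, with $n_0$ nodes. Let $\lambda$ be the larger of
$\log\log\log n_0$ and a sufficiently large constant. The encoding of
$G_0$ is $\code{G_0}$, defined as follows.
\begin{tabbing}
\qquad\=function $\code{G}$\\
\>\quad\=if $|G|\leq\lambda$ then return $\idx{G}$;\\
\>\>compute $\pi$-graphs $G_1$ and $G_2$;\\
\>\>let $Y_1=\code{G_1}$ and $Y_2=\code{G_2}$;\\
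\>\>compute a string $X$ which, with the graphs decoded from $Y_1$ and
    $Y_2$, determines $G$;\\
\>\>return $Y_1+Y_2+X$.
\end{tabbing}
We call $G$ a {\em leaf} if $|G|\leq\lambda$, and say that $G$ is {\em
split} otherwise. A leading bit, counted with the index or the header,
tells the decoder which case holds. The scheme of~\cite{HKL} is the
special case in which $X$ is computed before the recursive calls.

The {\em separation property} of~\cite{HKL} asks for constants $r>1$ and
$0\leq c<1$ such that every split, with $n=|G|$ and $n_i=|G_i|$,
satisfies
\begin{enumerate}[\qquad P1.]
\item $n_1,n_2\leq n/r$;
\item $n_1+n_2=n+O(n^c)$;
\item $|X|=O(n^c)$.
\end{enumerate}
Let $f(n)$ bound the time to encode or decode an $n$-node leaf. Let
$g(n)$ bound the time to compute $G_1,G_2,X$ for an $n$-node $G$, and to
recover $G$ from them, not counting recursive calls.

\begin{theorem}[He, Kao, and Lu~\cite{HKL}, without continuity]
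\label{thm:main}
Suppose that the separation property holds and that
$\alpha(n)\leq2^{\beta(n)+o(\beta(n))}$ for a super-additive function
$\beta$. Let $G_0$ be any $n_0$-node $\pi$-graph.
\begin{enumerate}
\item $|\code{G_0}|\leq\beta(n_0)+o(\beta(n_0))$.
\item If $f(n)=2^{n^{O(1)}}$ and $g(n)=O(n)$, then encoding and decoding
$G_0$ take $O(n_0\log n_0)$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n_0\to\infty$. By P1 and P2, every split has
$n_i\geq n-n/r-O(n^c)$. So all graphs in the recursion have
$\Omega(\lambda)$ nodes, and the estimates below hold uniformly for
them. Fix $d$ with $c<d<1$, and let
\[
\phi(n)=n-n^d.
\]
By P1, $n_i^d\geq n_i(n/r)^{d-1}$. By P2, therefore,
$n_1^d+n_2^d\geq(r^{1-d}-o(1))\,n^d$ while $n_1+n_2=n+o(n^d)$. Since
$r^{1-d}>1$, every split satisfies
\begin{equation}\label{eq:slack}
\phi(n)-\phi(n_1)-\phi(n_2)=\Omega(n^d).
\end{equation}

{\em Statement 1.} Let $\rho=\beta(n_0)/n_0$. For any sufficiently large
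$h\leq n_0$, write $n_0$ as the sum of $\lfloor n_0/h\rfloor-1$ copies
of $h$ and one term that is at least $h$. Super-additivity gives
\begin{equation}\label{eq:rate}
\rho\geq(1-2h/n_0)\,\beta(h)/h.
\end{equation}
Taking $h$ constant shows that $\rho=\Omega(1)$. Fix $\varepsilon>0$. We
prove by induction that, for large $n_0$, every graph $G$ in the
recursion satisfies
\begin{equation}\label{eq:claim}
|\code{G}|\leq(1+\varepsilon)\,\rho\,\phi(|G|).
\end{equation}
An $h$-node leaf takes at most $(1+o(1))\beta(h)+O(\log h)$ bits. This
is at most $(1+o(1))\rho\,\phi(h)$ by~(\ref{eq:rate}), as
$h\leq\lambda=o(n_0)$. If (\ref{eq:claim}) holds for $G_1$ and $G_2$,
then $X$ and the header add $O(n^c+\log(\rho n))=o(\rho n^d)$ bits, so
(\ref{eq:claim}) holds for $G$ by~(\ref{eq:slack}). For $G=G_0$ we get
$|\code{G_0}|\leq(1+\varepsilon)\beta(n_0)$.

{\em Statement 2.} By~(\ref{eq:slack}), the sum of $\phi(|G|)$ over any
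one level of the recursion, or over all leaves, is at most $\phi(n_0)$.
Hence each level has $O(n_0)$ nodes in total, and there are $O(n_0)$
leaves. By P1 there are $O(\log n_0)$ levels, and each leaf takes
$2^{\lambda^{O(1)}}=O(\log n_0)$ time. Thus the splits and the leaves
take $O(n_0\log n_0)$ time. In particular all strings have polynomial
length, so each of the $O(n_0)$ headers takes $O(\log n_0)$ time. The
strings are linked when encoding and read in place when decoding, so
they are not copied from level to level.
\end{proof}

\section{Plane triangulations}\label{sec:tri}
A {\em plane triangulation} is a connected plane graph, possibly with
self-loops and multiple edges, in which the boundary walk of every face
has length three. With $N$ nodes it has $3N-6$ edges. A {\em cycle}
repeats no node, but may be a self-loop or a pair of parallel edges. Its
{\em sides} are the two open regions that it bounds on the sphere. We
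use Miller's theorem in its weighted form.

\begin{fact}[see~\cite{Miller}]\label{fact:miller}
Suppose that the faces of a simple biconnected $N$-node plane graph have
size $O(1)$ and carry nonnegative weights with sum $1$, each at most
$2/3$. Then a cycle with $O(\sqrt N)$ nodes and weight at most $2/3$ on
each side can be found in $O(N)$ time.
\end{fact}

In~\cite{HKL} the self-loops of a triangulation are deleted before
Miller's theorem is applied. This step needs more care, because the
deletion can leave a star: draw many self-loops side by side at one
node, put a pendant edge in each, and triangulate the remaining face
with further self-loops. The next lemma covers such graphs as well.

\begin{lemma}\label{lem:cycle}
Suppose that the faces of an $N$-node plane triangulation $T$ carry
nonnegative weights with sum $1$, each at most $1/15$. Then a cycle of
$T$ with $O(\sqrt N)$ nodes and weight at most $4/5$ on each side can be
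found in $O(N)$ time.
\end{lemma}

\begin{proof}
The self-loops of $T$ are the bridges of its dual, so one search of the
dual gives the weights of all their sides. If some self-loop has weight
at most $4/5$ on both sides, return it. Otherwise each self-loop has a
{\em light} side, of weight less than $1/5$. Self-loops do not cross,
and two light sides cannot cover all faces, so any two light sides are
nested or disjoint.

Delete all self-loops and everything in their light sides. The remaining
graph $T'$ is connected, since each maximal light side was attached at a
single node. Each face of $T'$ is a face of $T$ that has lost the
self-loops on its boundary, if any, and absorbed their light sides. It
therefore has size at most three and weight at most $1/15+3/5=2/3$. In
particular $T'$ has more than one face. As $T'$ has no self-loops, every
face is bounded by a cycle of length two or three. Subdividing each edge
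of $T'$ once thus gives a simple biconnected graph to which
Fact~\ref{fact:miller} applies. The cycle it yields is a subdivision of
a cycle of $T$ with the same weights on its sides.
\end{proof}

\section{Planar graphs and plane graphs}\label{sec:planar}
Throughout this section $\pi$ is any choice from F1--F7 with $\ell_1$
and $\ell_2$ constant. Plane triangulations with infinite $\ell_3$ or
$\ell_4$ are included. In every case an $n$-node $\pi$-graph has $O(n)$
edges.

A plane graph is stored as the cyclic order of the edges at each node,
the boundary components of each face, and the choice of outer face. Any
set of nodes and edges can be deleted in linear time, since one search
of the dual finds the faces that merge. As in~\cite{HKL}, a planar graph
is embedded before it is encoded, which takes linear time~\cite{HT}.
Calling it triangulated refers to this embedding. For a simple graph the
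choice of embedding does not matter; a non-simple triangulated graph is
understood to come with its triangular embedding. For planar graphs only
the encoder uses the embedding, and the indices ignore it.

Let $G$ be an $n$-node $\pi$-graph with $n>\lambda$, and ignore its edge
directions for the moment. Add edges between its components until it is
connected. Then put a new node in each face whose size is not three, and
join it to every corner of that face. The result is a plane
triangulation $T$ with $O(n)$ nodes. No new edge is a self-loop, and
$T=G$ if $G$ is triangulated. Let each node of $G$ give weight $1/n$ to
one incident face of $T$, so that no face gets more than $3/n\leq1/15$.
Lemma~\ref{lem:cycle} yields a cycle $C$ with $O(\sqrt n)$ nodes and at
most $4n/5$ nodes of $G$ in each side. Subdivide once each edge of $C$
that is not in $G$, and keep the name $C$.

For $i=1,2$, let $G_i$ consist of $C$, the part of $G$ in the $i$-th
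side of $C$, and one new node $z_i$, placed in the other side and joined
to every node of $C$. The labels and directions of new nodes and edges
are arbitrary, and so is the outer face.

To define $X$, note that the decoder is deterministic and builds each
graph as a data structure whose parts are numbered. We let every call
$\code{G}$ also compute {\em the decoder's copy of $G$, together with an
isomorphism from $G$ to that copy}. Isomorphisms respect directions,
labels, and, for plane graphs, the embedding. After the two recursive
calls, the encoder can thus name any node or edge of $G_i$ by its
$O(\log n)$-bit number in the decoder's copy. The string $X$ follows one
traversal of $C$. For each node and edge met, it gives the names in
$G_1$ and in $G_2$, including the direction in which an edge is
traversed, and one bit telling whether the node or edge belongs to $G$.
It also names $z_1$ and $z_2$. For a plane graph it ends with the number
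of the outer face in the decoder's copy of $G$.

\begin{lemma}\label{lem:split}\mbox{}
\begin{enumerate}
\item Both $G_1$ and $G_2$ have property $\pi$.
\item Conditions P1--P3 hold with $r=6/5$ and $c=2/3$.
\item $g(n)=O(n)$, including the time to compute the decoder's copy of
$G$ and the isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Statement 1.} A new edge of $G_i$ is not a self-loop and is
parallel to no other edge. So F6 and F7 are preserved, and only F3 needs
checking.

Let $G$ be $k$-connected, where $1\leq k\leq3$, and let $S$ be a set of
fewer than $k$ nodes of $G_i$. Let $W$ consist of $C$, $z_i$, and the
edges at $z_i$. Then $W-S$ is connected, because it either contains
$z_i$ or is $C$ with at most one node removed. Any node $v$ of $G_i-S$
outside $W$ is a node of $G$ in the $i$-th side. The other side contains
at least $n/5-O(\sqrt n)>0$ nodes of $G$, none of them in $S$, and $G-S$
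has a path from $v$ to one of them. This path must meet $C$, and it
stays in $G_i$ until it first does. Hence $G_i-S$ is connected, and
$G_i$ is $k$-connected.

If $G$ is triangulated, then $G_i$ is connected by the case $k=1$, and
$C$ is a cycle of $G$. Each face of $G_i$ is a face of $G$ or a triangle
formed by $z_i$ and an edge of $C$.

{\em Statement 2.} We have $|G_i|\leq4n/5+O(\sqrt n)$,
$|G_1|+|G_2|=n+O(\sqrt n)$, and $|X|=O(\sqrt n\log n)$.

{\em Statement 3.} Building $G_1$ and $G_2$ takes $O(n)$ time by
Lemma~\ref{lem:cycle}. The decoder deletes $z_1$ and $z_2$ from its
copies and identifies the two copies of $C$ as $X$ prescribes. For plane
graphs this glues two closed discs along their boundaries. The result is
a copy of $G\cup C$. The decoder then deletes the nodes and edges of $C$
that are not in $G$ and, for a plane graph, marks the outer face. This
takes $O(n)$ time. The encoder performs the same steps. Its isomorphisms
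for $G_1$ and $G_2$ agree on $C$ after the identification, so together
they give the isomorphism for $G$, and with it the number of the outer
face.
\end{proof}

\begin{theorem}\label{thm:planar}
An $n$-node $\pi$-graph can be encoded and decoded in $O(n\log n)$ time
with at most $\beta(n)+o(\beta(n))$ bits, for every super-additive
$\beta$ such that $\alpha(n)\leq2^{\beta(n)+o(\beta(n))}$.
\end{theorem}

\begin{proof}
An $h$-node $\pi$-graph has a description of $O(h\log h)$ bits. In
$2^{h^{O(1)}}$ time, exhaustive search lists one copy of each distinct
$h$-node $\pi$-graph, finds a given leaf in the list, and finds an
isomorphism to the listed copy. Thus $f(h)=2^{h^{O(1)}}$, and by
Lemma~\ref{lem:split} both parts of Theorem~\ref{thm:main} apply.
\end{proof}

\section{Large label sets}\label{sec:labels}
Labels are left to the reader in~\cite{HKL}. If $\ell_1$ or $\ell_2$ is
unbounded, the labels of a small piece may be too large for it to be a
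$\pi$-graph. In that case, however, the labels account for almost all of
the bits, and they can be stored directly.

\begin{theorem}
Theorem~\ref{thm:planar} also holds if $\ell_1$ or $\ell_2$ is
unbounded.
\end{theorem}

\begin{proof}
Let $M=\Theta(n)$ be the largest number of edges in an $n$-node
$\pi$-graph, and let
\[
L=n\log\ell_1(n)+M\log\ell_2(M)=\omega(n).
\]
There are at most $12^m$ connected plane graphs with $m$
edges~\cite{Tutte}. Without its labels, an $n$-node $\pi$-graph arises
from such a graph with $O(n)$ edges by deleting some edges and possibly
directing the rest. So there are $2^{O(n)}$ of these unlabeled graphs,
and Theorem~\ref{thm:planar} encodes each with $O(n)$ bits. Append the
labels in fixed-width fields, in the order of the decoder's numbering.
This takes at most $L+O(n)$ bits and $O(n\log n)$ time in all.

For a lower bound on $\alpha(n)$, join each node of an $(n-2)$-cycle to
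two further nodes. This graph is triangulated and triconnected, and it
has $O(n)$ automorphisms. Unless $\pi$ requires a triangulation, add as
many self-loops and parallel edges as F6 and F7 allow. The resulting
graph, directed if necessary, has $M$ edges and $2^{O(n)}$
automorphisms. Its $2^L$ labelings therefore give
$\log\alpha(n)\geq L-O(n)$. Since $L=\omega(n)$, the code has at most
$(1+o(1))\log\alpha(n)\leq\beta(n)+o(\beta(n))$ bits.
\end{proof}

\section{Concluding remarks}\label{sec:end}
The bit count in Theorem~\ref{thm:main} needs only that
$\lambda\to\infty$ and $\lambda=o(n_0)$. The particular value of
$\lambda$ serves to make exhaustive search at the leaves affordable.

We have kept the $O(n\log n)$ running time of~\cite{HKL}. It would be
interesting to know whether the linear time bounds of~\cite{Lu14,Lu23}
admit an equally short proof.

\end{document}
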